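\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\Cox{\hfill$\Box$\medskip}
\def\del{\partial}
\def\b{\beta}
\def\e{\varepsilon}
\def\phi{\varphi}
\def\s{\sigma}
\def\G{\Gamma}
\def\GG{{\cal G}}
\def\NN{{\cal N}}
\def\ch{\operatorname{ch}}
\def\atanh{\operatorname{atanh}}

\begin{document}
\title{Sharp and repeated Gibbs-non-Gibbs transitions for evolving Ising models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study low-temperature Ising Gibbs measures on a Cayley tree under independent spin flips.
In zero field we find the exact time at which the Gibbs property is lost. It is the same for every initial Gibbs measure, and it is strictly earlier than the time which van Enter, Ermolaev, Iacobelli and K\"ulske conjectured might be optimal for the intermediate state. The bad configurations have measure zero shortly after this time, and measure one shortly before the plus state becomes Gibbsian again.

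In a non-zero field we find the exact times of final recovery, and we show that the number of earlier transitions is unbounded. For every degree and every large inverse temperature $\b$, there is a field at which the Gibbs property is lost and recovered at least $\b/(5\ln^2\b)$ times.
\end{abstract}

\noindent{\bf AMS 2020 subject classification:} 82C20, 82B26, 60K35.

\section{Introduction}
This paper is about the set of times at which a low-temperature Ising measure on a Cayley tree is Gibbsian, when its spins flip independently. On lattices, loss and recovery of the Gibbs property under such an evolution were discovered in \cite{EFHR}. For the Curie-Weiss model sharp transition times were obtained in \cite{KL}.

The tree was treated by van Enter, Ermolaev, Iacobelli and K\"ulske \cite{EEIK}. In zero field they found two times $t_1<t_2$. On $[t_1,t_2)$ the plus, minus and intermediate states all have bad configurations, that is, points of essential discontinuity of their conditional probabilities. From $t_2$ on, the plus and minus states are Gibbsian, while every configuration is bad for the intermediate state. They left open where the initial Gibbsian regime ends, and conjectured that $t_1$ may be optimal for the intermediate state but is not optimal for the other two. The large-time results have since been extended to Widom-Rowlinson models \cite{BKK} and to finite-alphabet models \cite{BKS}.

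We first determine the zero-field picture at all times (Theorem \ref{zero}). Every initial Gibbs measure stays Gibbsian up to and including an explicit time $t_*$, and is non-Gibbsian on $(t_*,t_2)$. Since $t_*<t_1$, the first half of the conjecture is false and the second half is true. Inside $(t_*,t_2)$ the measure of the bad set passes from zero to one (Theorem \ref{as}). In particular, almost sure badness occurs for the plus state too, immediately before its recovery.

We then turn to a non-zero field, where we identify the last transition time of each homogeneous state (Theorem \ref{last}). It would be natural to expect that the two transitions described in \cite{EEIK} are the only ones, as in zero field. This is false. The evolved measure can enter and leave the Gibbsian regime arbitrarily many times (Theorem \ref{many}).

Two earlier ideas enter the zero-field arguments. The metric in Lemma \ref{contract} is that of Sinclair, Srivastava and Thurley \cite{SST}. Away from the critical field, Lemma \ref{unique} is in substance their result for the antiferromagnet, read after flipping every second generation. We give a short proof which covers the critical field and identifies the case of equality; both points are needed here. The full-measure part of Theorem \ref{as} is an analogue of a result of Bleher, Ruiz and Zagrebnov \cite{BRZ}, who showed that in a symmetric i.i.d.\ two-valued field the phases coexist slightly beyond the ferromagnetic critical field.

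\section{Background and notation}

\subsection{Ising measures on the Cayley tree}
Fix $d\ge2$ and consider the tree in which every vertex has $d+1$ neighbours. Choose a root $o$. We write $\G_n$ for the ball of radius $n$ around $o$, $\del\G_n$ for the $n$-th generation, and $\ch(i)$ for the set of children of $i$. Let $\GG(\b,h_0)$ be the set of Gibbs measures for the formal Hamiltonian
$$-\b\sum_{i\sim j}\s_i\s_j-h_0\sum_i\s_i,\qquad \s_i=\pm1 .$$
We always assume $w:=\tanh\b>1/d$.

Summing out a leaf which feels a field $x$ adds to its parent the field
$$\phi(x)=\atanh(w\tanh x)=\frac12\ln\frac{\cosh(x+\b)}{\cosh(x-\b)},\qquad \phi(\pm\infty)=\pm\b .$$
The function $\phi$ is odd, and
\begin{equation}\label{deriv}
\phi'(x)=\frac{\sinh2\b}{2\cosh(x+\b)\cosh(x-\b)}=g(\phi(x)),\qquad
g(y)=\frac{\cosh2\b-\cosh2y}{\sinh2\b}.
\end{equation}
Thus $0<\phi'\le w$, and $\phi'$ is even, log-concave and strictly decreasing on $[0,\infty)$. The function $g$ is even, positive and strictly concave on $(-\b,\b)$.

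Let $h_c>0$ solve $d\phi'(h_c)=1$. Explicitly, $\tanh^2h_c=(dw-1)/(w(d-w))$. Put
\begin{equation}
h_F=d\phi(h_c)-h_c,\qquad h_A=d\phi(h_c)+h_c .
\end{equation}
These are the critical fields of the ferromagnet and of the antiferromagnet; $h_F$ is called $h(\b,d)$ in \cite{EEIK}.

Set $F_h(x)=h+d\phi(x)$. The function $d\phi(x)-x$ increases from $-h_F$ to $h_F$ on $[-h_c,h_c]$ and decreases outside this interval. Hence $F_h$ has a unique fixed point if and only if $|h|>h_F$, and it has at most one fixed point in $[h_c,\infty)$.

We assume $|h_0|<h_F$ throughout. Then $F_{h_0}$ has three fixed points
$$h^-<-h_c<h^\sharp<h_c<h^+ .$$
They define the minus, intermediate and plus states $\mu^-,\mu^\sharp,\mu^+\in\GG(\b,h_0)$. For $m\ge1$, the marginal of $\mu^\star$ on $\G_m$ is the Ising measure with the additional field $d\phi(h^\star)$ on $\del\G_m$; see \cite[Chapter 12]{Georgii}.

\subsection{Dynamics and bad configurations}
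The evolution $S(t)$ acts independently on the sites, with kernel
$$p_t(\s_i,\eta_i)=\tfrac12(1+e^{-t}\s_i\eta_i)\ \propto\ e^{h^t\s_i\eta_i},\qquad h^t=\atanh e^{-t}.$$
The dynamical field $h^t$ decreases from $\infty$ to $0$. We write $\hat\mu_t=\mu S(t)$.

\begin{defn}\label{good}
A configuration $\eta$ is good for $\hat\mu_t$ if, for every finite $\Lambda_0$ and every function $f$ of the spins in $\Lambda_0$,
$$\lim_{n\to\infty}\ \sup_{\Lambda,\xi^1,\xi^2}
\big|\hat\mu_t(f\,|\,\eta_{\G_n\setminus\Lambda_0}\xi^1_{\Lambda\setminus\G_n})
-\hat\mu_t(f\,|\,\eta_{\G_n\setminus\Lambda_0}\xi^2_{\Lambda\setminus\G_n})\big|=0,$$
where $\Lambda$ runs over the finite sets containing $\G_n$. Otherwise $\eta$ is bad.
\end{defn}

A bad configuration is a point of discontinuity for every version of some conditional probability. If there is none, compactness shows that the finite-volume conditional probabilities converge uniformly to continuous, strictly positive kernels. So $\hat\mu_t$ is Gibbsian exactly when it has no bad configuration; see \cite{EFS,Fer}.

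\subsection{Effective fields and the set of bad configurations}
We use the two-layer description of \cite{EFHR,EEIK}. Let $\mu\in\GG(\b,h_0)$ and $\Lambda_0\subset\G_k$, and let $m>k$. Condition on the evolved spins $\eta_{\G_m\setminus\Lambda_0}$. By the DLR equations, the conditional law of the initial spins in $\G_m$ is a mixture, over boundary spins on $\del\G_{m+1}$, of Ising measures with fields $h_0+h^t\eta_i1_{i\notin\Lambda_0}$. In each component, summing out the generations beyond $\G_k$ gives the recursion
\begin{equation}\label{rec}
x_i=h_0+h^t\eta_i+\sum_{l\in\ch(i)}\phi(x_l),
\end{equation}
started from values $\pm\infty$ on $\del\G_{m+1}$. For $\mu=\mu^\star$ no mixture is needed: we simply start from $h^\star$ on $\del\G_{m+1}$.

The evolved spins in $\Lambda_0$ are obtained by applying $p_t$. For fixed $\eta_{\G_k\setminus\Lambda_0}$, each component therefore gives $f$ an expectation which is one fixed continuous function of $(x_l)_{l\in\del\G_{k+1}}$. For $\Lambda_0=\{o\}$ and $f=\eta_o$ this function is
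\begin{equation}\label{root}
e^{-t}\tanh\Big(h_0+\sum_{l\in\ch(o)}\phi(x_l)\Big).
\end{equation}

Let $x_i^{\pm,n}$ be the result of running \eqref{rec} from the constant value $\pm\infty$ on $\del\G_{n+1}$. As $n\to\infty$ these fields converge monotonically to limits $x_i^\pm$, which are the largest and the smallest solution of \eqref{rec} on the vertices $i\ne o$. Define
$$\NN_t=\{\eta:\ x^+\ne x^-\}.$$
If $x_i^+>x_i^-$, then the same holds at some child of $i$, and at the parent of $i$ unless this is $o$. Hence $\NN_t$ is a tail event, and $\eta\in\NN_t$ if and only if $x_l^+>x_l^-$ for some $l\in\ch(o)$. To show that $\eta\in\NN_t$, it suffices to find two solutions of \eqref{rec} on the subtree rooted at one vertex $i\neq o$.

From now on we abbreviate $a=h_0+h^t$ and $b=h_0-h^t$.

\begin{prop}\label{bad}
Let $t>0$.
\begin{enumerate}
\item[(a)] For every $\mu\in\GG(\b,h_0)$ the bad set of $\hat\mu_t$ is contained in $\NN_t$. It equals $\NN_t$ if $h^t>h_F+|h_0|$.
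\item[(b)] The bad set of $\mu^\sharp S(t)$ equals $\NN_t$.
\item[(c)] The bad set of $\mu^+S(t)$ equals $\NN_t$ if $b<-h_F$, and is empty otherwise. The bad set of $\mu^-S(t)$ equals $\NN_t$ if $a>h_F$, and is empty otherwise.
\end{enumerate}
\end{prop}
{\bf Proof}. Conditioning on a finite set is an average of conditionings on a larger ball, so we may take $\Lambda=\G_m$ in Definition \ref{good}. Any conditioning which agrees with $\eta$ on $\G_n\setminus\Lambda_0$ produces fields $x_l\in[x_l^{-,n},x_l^{+,n}]$ on $\del\G_{k+1}$. If $\eta\notin\NN_t$ these intervals shrink to points, so $\eta$ is good.

For the converse, let $H$ be the largest fixed point of $F_a$. The iterates of $F_a$ from $+\infty$ decrease to $H$, so $x_i^+\le H$ for all $i$. Condition on $\eta$ in $\G_n\setminus\{o\}$ and on pluses in $\G_m\setminus\G_n$, and let $m\to\infty$. The fields on $\del\G_{n+1}$ tend to $H$ in each of the following cases.
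\begin{itemize}
\item $\mu$ is arbitrary and $a>h_F$. Here the iterates of $F_a$ from both $+\infty$ and $-\infty$ tend to $H$, so the convergence is uniform over the mixture.
\item $\mu$ is $\mu^\sharp$ or $\mu^+$. Here $F_a(x)>F_{h_0}(x)\ge x$ on $[h^\sharp,h^+]$, so the iterates from $h^\star$ increase to a fixed point above $h^+>h_c$. This must be $H$.
\end{itemize}
In these cases monotonicity shows that the limit of the conditional expectation of $\eta_o$ is at least the value of \eqref{root} at $x^+$.

In the same way, a minus annulus gives at most the value of \eqref{root} at $x^-$, provided that $b<-h_F$ or that $\mu$ is $\mu^\sharp$ or $\mu^-$. For $\eta\in\NN_t$ the two values are different and do not depend on $n$. This proves all the asserted equalities with $\NN_t$.

Finally let $\mu=\mu^+$ and $b\ge-h_F$. Since $h^+>h_c$ and $F_b(h_c)\ge h_c$, all fields are at least $h_c$, whatever the conditioning. They are also uniformly bounded. Take two conditionings which agree on $\G_n\setminus\Lambda_0$, and let $D_j$ be the largest difference of their fields on $\del\G_j$. By concavity of $\phi$ on $[0,\infty)$,
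$$D_j\le d\,[\phi(h_c+D_{j+1})-\phi(h_c)],\qquad k<j\le n .$$
The right side is a continuous increasing function of $D_{j+1}$ which lies strictly below the identity on $(0,\infty)$. Hence $D_{k+1}\to0$ uniformly as $n\to\infty$, and every configuration is good. The case of $\mu^-$ is symmetric.
\Cox

\section{Results in zero field: the exact time of loss; the measure of the bad set}
Define $t_*<t_2$ by $h^{t_*}=h_A$ and $h^{t_2}=h_F$, so that
$$t_*=-\ln\tanh\big(d\phi(h_c)+h_c\big).$$
A configuration is called alternating if it is constant on each generation and changes sign from one generation to the next.

\begin{thm}\label{zero}
Let $h_0=0$ and let $\mu\in\GG(\b,0)$ be arbitrary. Then $\hat\mu_t$ is Gibbsian for $t\le t_*$. For $t_*<t<t_2$ the alternating configurations are bad and the constant ones are good. Moreover,
\begin{align*}
\mu^\pm S(t)\text{ is non-Gibbsian}&\iff t_*<t<t_2,\\
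\mu^\sharp S(t)\text{ is non-Gibbsian}&\iff t>t_*.
\end{align*}
\end{thm}

\begin{rem}
Flipping every second generation turns an alternating conditioning into an antiferromagnet in the constant field $h^t$. This explains the value $h_A$. The point is that no other conditioning becomes bad earlier, and this follows from a contraction estimate which holds for all signs at once.
\end{rem}

Following \cite{SST}, we measure distances between fields by means of $\Psi$, where
$$\Psi(x)=\int_0^x\Phi,\qquad \Phi=\frac{\phi'}{1+d\phi'} .$$

\begin{lem}\label{contract}
Let $|h|\ge h_A$ and $x=h+\sum_{l=1}^d\phi(x_l)$, with $x_l\in\mathbb R$. Then
\begin{equation}\label{two}
d\phi'(x)\sum_l\phi'(x_l)\le1
\qquad\text{and}\qquad
\kappa:=\sum_l\frac{\del\Psi(x)}{\del\Psi(x_l)}\le1 .
\end{equation}
Equality in either bound requires $|h|=h_A$, $x=\operatorname{sgn}(h)h_c$ and $x_1=\dots=x_d=-x$.
\end{lem}
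{\bf Proof}. We have
$$\kappa=\Phi(x)\sum_l\frac{\phi'(x_l)}{\Phi(x_l)}
=\frac{d\phi'(x)+d\phi'(x)\sum_l\phi'(x_l)}{1+d\phi'(x)},$$
so the two bounds, and their cases of equality, are equivalent.

By symmetry assume $h\ge h_A$. Put $y=-\frac1d\sum_l\phi(x_l)$, so that $x=h-dy$. By \eqref{deriv} and Jensen's inequality, $\sum_l\phi'(x_l)\le d\,g(y)$, with equality only if all $x_l$ coincide. It remains to show that $\phi'(x)g(y)\le d^{-2}$.

The function
$$G(y)=\ln\phi'(h_A-dy)+\ln g(y)$$
is strictly concave on $(-\b,\b)$. At $y_c=\phi(h_c)$ we have $h_A-dy_c=h_c$. Differentiating $\phi'=g\circ\phi$ gives $(\ln g)'(y_c)=d\,(\ln\phi')'(h_c)$, so $G'(y_c)=0$. Therefore $e^{G(y)}\le e^{G(y_c)}=d^{-2}$, with equality only at $y_c$.

If $dy\le h_A$, then $x\ge h_A-dy\ge0$. Thus $\phi'(x)g(y)\le e^{G(y)}$, with equality only if $h=h_A$. If $dy>h_A$, then
$$\phi'(x)g(y)\le\phi'(0)g(h_A/d)=e^{G(h_A/d)}<d^{-2}.$$
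This proves the bound and the statement about equality.
\Cox

\begin{lem}\label{unique}
If $h^t\ge h_A+|h_0|$, then $\NN_t=\emptyset$.
\end{lem}
{\bf Proof}. Fix $\eta$, and suppose that $M=\sup_i[\Psi(x_i^+)-\Psi(x_i^-)]>0$. Choose vertices along which the supremum is approached. Along a subsequence the local field has a constant value $h\in\{a,b\}$, and the fields at the $d$ children converge to limits $z_l^\pm$. Then $|h|\ge h_A$,
$$\Psi\Big(h+\sum_l\phi(z_l^+)\Big)-\Psi\Big(h+\sum_l\phi(z_l^-)\Big)=M,$$
and $0\le\Psi(z_l^+)-\Psi(z_l^-)\le M$ for all $l$.

Join $z^-$ to $z^+$ by a path, parametrized by $[0,1]$, which is linear in the coordinates $\Psi(z_l)$. Along it the derivative of $\Psi(h+\sum_l\phi(z_l))$ is at most $\kappa M$. The path is not constant, so Lemma \ref{contract} gives $\kappa<1$ except possibly at one point. Integration yields $M<M$, a contradiction.
\Cox

\noindent{\bf Proof of Theorem \ref{zero}}. For $0<t\le t_*$ apply Lemma \ref{unique} and Proposition \ref{bad}(a).

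Let $t>t_*$ and $h=h^t<h_A$. The equation $z+d\phi(z)=h$ has a solution $z\in(0,h_c)$. The increasing map $T=F_h\circ F_{-h}$ satisfies
$$T(z)=z,\qquad T'(z)=(d\phi'(z))^2>1 .$$
As $T$ is bounded, it has further fixed points on both sides of $z$. Each fixed point gives a solution of \eqref{rec} for an alternating $\eta$. So the alternating configurations lie in $\NN_t$.

For $t<t_2$ each of the maps $F_{\pm h}$ has a unique fixed point, so the constant configurations do not lie in $\NN_t$. All claims now follow from Proposition \ref{bad}.
\Cox

\begin{rem}
The time $t_1$ of \cite{EEIK} is defined by $h^{t_1}=h^+$, and we always have $t_*<t_1$. Indeed, by \eqref{two} the map $T=F_{h_A}\circ F_{-h_A}$ has $T'<1$ except at its fixed point $h_c$. Hence $0<T(0)=h_A-d\phi(h_A)$, which means $h_A>h^+$. As $\b\to\infty$ we have $h_A=(d+1)\b+O(1)$ and $h^+=d\b+O(1)$, so $t_*/t_1$ is of order $e^{-2\b}$.
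\end{rem}

We next ask whether the bad configurations are typical. By a block of height $n$ with top $i\ne o$ we mean $i$ together with the next $n-1$ generations of its descendants. The inputs of the block are the $d^n$ descendants $n$ generations below $i$.

\begin{thm}\label{as}
Let $h_0=0$. There are times $t_*<t'\le t''<t_2$, depending only on $\b$ and $d$, such that for every $\mu\in\GG(\b,0)$ the bad set of $\hat\mu_t$ has $\hat\mu_t$-measure zero for $t<t'$ and $\hat\mu_t$-measure one for $t''<t<t_2$.
\end{thm}
{\bf Proof}. By Proposition \ref{bad}(a) the bad set is $\NN_t$, and it is empty for $t\le t_*$. Let $t\ge t_*$ and condition on the whole initial configuration. The $\eta_i$ are then independent, and each takes either sign with probability at least $\alpha=(1-e^{-t_*})/2$. We prove both claims under this conditional law $P$.

\smallskip
{\it Measure zero.} The probability that $\eta$ is alternating on a given block of height $n$ is at most $p=2(1-\alpha)^{d^{n-1}}$. Fix $n\ge2$ with $2d^n\sqrt p<1$.

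All solutions of \eqref{rec} take values in $K=[-h_A-d\b,h_A+d\b]$. For a pattern of signs on a block, regard the value of $\Psi$ at the top as a function of the values of $\Psi$ at the inputs. Its partial derivatives are positive. Let $\lambda$ be the maximum of their sum over inputs in $K$.

At $t=t_*$, the chain rule and Lemma \ref{contract} give $\lambda\le1$. Equality requires $\kappa=1$ at every vertex of the block, which forces the pattern to be alternating. By continuity there are $\gamma<1$ and $t'>t_*$ such that, for $t_*\le t\le t'$, we have $\lambda\le\gamma^{-1}$ for the alternating patterns and $\lambda\le\gamma^2$ for all others.

Consider chains of $k$ blocks which start at a given vertex $i$, the top of each later block being an input of the previous one. There are at most $d^{nk}$ chains, and the blocks of a chain are disjoint. The probability that some chain contains at least $k/2$ alternating blocks is therefore at most $(2d^n\sqrt p)^k$. Outside this event, iterating the bound on $\lambda$ gives
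$$\Psi(x_i^+)-\Psi(x_i^-)\le|\Psi(K)|\,\gamma^{k/2}.$$
Letting $k\to\infty$ shows that $x_i^+=x_i^-$ almost surely.

\smallskip
{\it Measure one.} Put $s=\phi'(h_c+2h_F)$ and fix an integer $c\ge2$ with $w^c<s$. Let $n=cj$ and $\delta=d^{-2n}$, where $j$ is so large that
\begin{equation}\label{choice}
2h_Fs^j>2\b w^{n-1},\qquad (1-\alpha)^{d^j}\le\delta/2 .
\end{equation}
Consider a block of height $n$ in which some vertex $j$ generations below the top carries a plus, and in which all inputs but at most one have field at least $h_c$. We claim that the field at the top exceeds $h_c$ if $t$ is close to $t_2$.

By monotonicity we may assume that there is exactly one plus, that one input is $-\infty$, and that the other inputs equal $h_c$. First let $h^t=h_F$. With only minuses, and all inputs equal to $h_c$, every field equals $h_c$. Inserting the plus raises the field at that vertex by $2h_F$, and the fields at its ancestors by at most $2h_F$. It thus raises the field at the top by at least $2h_Fs^j$. Lowering one input to $-\infty$ then lowers the field at the top by at most $2\b w^{n-1}$. By \eqref{choice} the claim holds at $t_2$. By continuity it holds on some interval $[t'',t_2]$, with $t_*<t''<t_2$.

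For $t$ in this interval, compute the field at $i$ by starting from $+\infty$ exactly $kn$ generations below $i$. Let $p_k$ be the supremum over $i$ of the probability that the result is less than $h_c$. Then $p_0=0$. Since distinct inputs have disjoint subtrees, the claim gives
$$p_{k+1}\le(1-\alpha)^{d^j}+\binom{d^n}{2}p_k^2 .$$
By induction $p_k\le\delta$ for all $k$, and so $P(x_i^+<h_c)\le\delta$. The same argument with the signs reversed gives $P(x_i^->-h_c)\le\delta$. Thus $P(\NN_t)\ge1-2\delta>0$. As $\NN_t$ is a tail event, Kolmogorov's zero-one law gives $P(\NN_t)=1$.
\Cox

\section{Non-zero initial field}
By symmetry let $0<h_0<h_F$. As in \cite{EEIK}, define $t_2(h_0)<t_3(h_0)$ by
$$h^{t_2(h_0)}=h_F+h_0,\qquad h^{t_3(h_0)}=h_F-h_0 .$$
That paper shows that after $t_3(h_0)$ the states $\mu^\pm$ are Gibbsian and $\mu^\sharp$ is totally bad. In fact the state aligned with the field recovers already at $t_2(h_0)$, and none of the resulting times can be improved.

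\begin{thm}\label{last}
There is $\e>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For every $\mu\in\GG(\b,h_0)$, the measure $\hat\mu_t$ is Gibbsian if $h^t\ge h_A+h_0$, and non-Gibbsian if $t_2(h_0)-\e<t<t_2(h_0)$.
\item[(b)] $\mu^+S(t)$ is Gibbsian for all $t\ge t_2(h_0)$.
\item[(c)] $\mu^-S(t)$ is non-Gibbsian for $t_2(h_0)\le t<t_3(h_0)$, and Gibbsian for $t\ge t_3(h_0)$.
\item[(d)] $\mu^\sharp S(t)$ is non-Gibbsian for all $t\ge t_2(h_0)$. All configurations are bad for it if and only if $t\ge t_3(h_0)$.
\end{enumerate}
\end{thm}
{\bf Proof}. By Proposition \ref{bad} it suffices to examine $\NN_t$. It is empty for $h^t\ge h_A+h_0$ by Lemma \ref{unique}.

For $t\ge t_2(h_0)$ we have $|b|\le h_F$, so the minus configuration lies in $\NN_t$. For $t<t_3(h_0)$ we have $a>h_F$, so the plus configuration does not. For $t\ge t_3(h_0)$ we have $F_b(h_c)\ge h_c$ and $F_a(-h_c)\le-h_c$. Hence $x_i^+\ge h_c$ and $x_i^-\le-h_c$ for every $\eta$, and $\NN_t$ contains all configurations.

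It remains to show that $\NN_t\ne\emptyset$ just before $t_2(h_0)$. First take $t=t_2(h_0)$, so that $b=-h_F$. Choose $j$ with $2h^tw^j<h_F$. Take a block of height $j+1$ with a single plus, placed in its last generation. Let $T(z)$ be the field at the top when all inputs equal $z$.

Without the plus, the input $h_c$ would give $h_c$, and the input $0$ would give at most $-h_F$. The plus raises the result by a positive amount which is at most $2h^tw^j$. Hence $T(h_c)>h_c$ and $T(0)<0$. These inequalities persist for nearby $t$, and they give the bounded continuous map $T$ two fixed points. Repeating the block throughout a subtree produces an element of $\NN_t$.
\Cox

\begin{rem}\label{small}
For small fields, all transitions before $t_2(h_0)$ occur near $t_*$. More precisely, given $\e>0$ and $h_0$ small enough, every $\hat\mu_t$ is Gibbsian for $t\le t_*-\e$ and non-Gibbsian for $t_*+\e\le t<t_2(h_0)$. The first claim follows from Theorem \ref{last}(a). For the second, consider $T=F_a\circ F_b$. At $h_0=0$ and $t>t_*$, the proof of Theorem \ref{zero} gives $z_1<z_2$ with $T(z_1)<z_1$ and $T(z_2)>z_2$. This condition is open in $(t,h_0)$ and yields two fixed points. Now use compactness of $[t_*+\e,t_2]$.
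\end{rem}

For large fields the situation before $t_2(h_0)$ is very different.

\begin{thm}\label{many}
Let $d\ge2$. For every sufficiently large $\b$ there are a field $h_0\in(0,h_F)$, an integer $N\ge\b/(5\ln^2\b)$ and disjoint intervals of positive length
$$I_1<J_1<I_2<J_2<\dots<I_N<J_N$$
in $(0,t_2(h_0))$ with the following property. For every $\mu\in\GG(\b,h_0)$, the measure $\hat\mu_t$ is non-Gibbsian for $t\in\bigcup_nI_n$ and Gibbsian for $t\in\bigcup_nJ_n$.
\end{thm}

\begin{rem}
The mechanism is arithmetic. We choose $h_0$ so that a plus in the conditioning almost fixes the initial spin beneath it. A connected cluster of minuses then reverses its spins once its size reaches a threshold, denoted $L/q$ below. A single plus transmits very little, but a cluster of nearly critical size has many plus neighbours and amplifies their joint influence. If $L/q$ is close to an integer, such clusters exist, and they carry information from infinity. If $L/q$ is far from the integers, no cluster is nearly critical. As time passes, $L/q$ runs through many integers while the influence of a plus hardly changes.
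\end{rem}

We first change variables. Put
$$L=4\b,\qquad X_i=2(\b-x_i),\qquad U_i=2(\b-\phi(x_i)).$$
Then $U_i=\psi(X_i)\in(0,L)$, where
$$\psi(X)=\ln(1+e^X)-\ln(1+e^{X-L}).$$
The function $\psi$ is increasing and satisfies $\psi(L-X)=L-\psi(X)$, as well as
\begin{equation}\label{psi}
X-e^{X-L}\le\psi(X)\le\min\{e^X,\,X+e^{-X}\},\qquad
\psi'(X)\le\min\{1,e^X,e^{L-X}\}.
\end{equation}
The recursion \eqref{rec} becomes
\begin{equation}\label{recX}
X_i=\begin{cases}
q+\sum_{l\in\ch(i)}U_l,&\eta_i=-,\\[1mm]
r-\sum_{l\in\ch(i)}(L-U_l),&\eta_i=+,
\end{cases}
\end{equation}
with
$$q=2(h^t-h_0)-2(d-1)\b,\qquad r=2(d+1)\b-2(h^t+h_0).$$
Note that $q$ decreases with time, while $q+r=4\b-4h_0$ is constant.

Set $\delta=5+\ln(2d)$ and $Q=4\ln L$, and define $h_0$ by
\begin{equation}\label{h0}
4\b-4h_0=Q+\ln\frac{15\,\delta\,Q}{(d-1)L}.
\end{equation}
Thus $h_0=\b-(\frac34+o(1))\ln\b$. We consider only the times at which $Q\le q\le Q+1$. At such a time let
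$$k=\lfloor L/q\rfloor,\qquad \rho=L-kq,\qquad m=(d-1)k+1 .$$
As $\b\to\infty$ we have, uniformly in these times,
$$k\sim L/Q,\qquad e^r\to0,\qquad me^r=(1+o(1))\,15\,\delta\,e^{Q-q}.$$
For large $\b$, which we assume from now on, it follows that
\begin{equation}\label{par}
4\delta\le me^r\le16\delta,\qquad ke^{-q/3}\le1 .
\end{equation}

For a minus vertex $i\neq o$, let $n(i)\le\infty$ be the size of its connected cluster of minuses within the subtree rooted at $i$. For a plus vertex put $n(i)=0$. A cluster of finite size $n$ has $(d-1)n+1$ children outside it, and all of them are pluses.

By \eqref{psi} and \eqref{recX}, a plus vertex has $X_i\le r$ and $U_i\le e^r$, while a minus vertex has $X_i\ge q$ and $U_i\le X_i+e^{-q}$. Summing over a finite cluster of size $n\ge1$ with top $i$, we obtain
\begin{equation}\label{upper}
X_i,\,U_i\ \le\ n(q+e^{-q})+\sum_lU_l,
\end{equation}
where $l$ runs over the $(d-1)n+1$ pluses just mentioned. Put $C=1+16\delta$.

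\begin{lem}\label{off}
If $q/3\le\rho\le2q/3$, then $\NN_t=\emptyset$.
\end{lem}
{\bf Proof}. Fix $\eta$. Call $i$ small if $n(i)\le k$, and large otherwise. In particular, plus vertices are small. The bounds that follow hold for every solution of \eqref{recX}.

By \eqref{par} and \eqref{upper},
\begin{equation}\label{sm}
U_i\le kq+C\le L-q/3+C\qquad\text{if $i$ is small.}
\end{equation}
For a lower bound, we show by induction on $n\le k$ that $n(i)\ge n$ implies $U_i\ge n(q-e^{-q/3})$. This is clear for $n=0$. For $n\ge1$ the vertex $i$ is a minus, and we can choose integers $0\le n_l\le n(l)$, $l\in\ch(i)$, with sum $n-1$. Therefore
$$X_i\ge Y:=q+(n-1)(q-e^{-q/3}).$$
Since $Y\le kq\le L-q/3$, we get $U_i\ge\psi(Y)\ge Y-e^{-q/3}$, as required. One more application of the same step gives
\begin{equation}\label{la}
X_i\ge(k+1)q-1\ge L+q/3-1\qquad\text{if $i$ is large.}
\end{equation}

Put $\theta=e^{C-q/3}$. By \eqref{psi}, \eqref{sm} and \eqref{la}, the derivative $\psi'$ on the interval between two possible values of $X_i$ is at most
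\begin{itemize}
\item $1$ at every vertex, and $\theta$ at a large vertex;
\item $e^r$ at a plus vertex, and $e^r\theta$ at a plus vertex which has a small child.
\end{itemize}

Take two solutions, let $D_i\le L$ be the absolute difference of their values $U_i$, and set
$$M=\max\Big\{m\sup_{\eta_i=+}D_i,\ \sup_{i\text{ large}}D_i\Big\},$$
an empty supremum being zero. At a small minus vertex, $D_i$ is at most the sum of $D_l$ over at most $m$ pluses. So $D_i\le M$ at every vertex.

At a large vertex it follows that $D_i\le d\theta M$. At a plus vertex with a small child, $D_i\le e^r\theta\,dM$. At a plus vertex all of whose children are large, $D_i\le e^rd\cdot d\theta M$. Using \eqref{par}, we conclude that
$$M\le16\,\delta\,d^2\theta\,M .$$
Since $\theta\to0$ as $\b\to\infty$, this forces $M=0$, and the two solutions coincide.
\Cox

\begin{lem}\label{on}
If $\delta\le\rho\le\delta+1$, then $\NN_t\ne\emptyset$.
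\end{lem}
{\bf Proof}. We construct $\eta$ on a subtree; its values elsewhere are irrelevant. Start with a plus vertex. Let each of its $d$ children be the top of a downward path of $k$ minuses. Make the $m$ remaining children of each path pluses, and repeat the construction from each of them.

For $0\le u\le e^r$, let $T(u)$ be the value of $U$ at the first plus vertex when the next $dm$ plus vertices all have $U=u$. The map $T$ is continuous and increasing, and it sends $[0,e^r]$ into itself. Each of its fixed points gives a solution of \eqref{recX} on the subtree. By \eqref{par} we have $1/m<e^r/2$. It therefore suffices to prove that
$$T(1/m)\le1/m,\qquad T(e^r/2)\ge e^r/2,$$
for then $T$ has one fixed point in $[0,1/m]$ and another in $[e^r/2,e^r]$.

Let $u=1/m$. By \eqref{upper}, the top of each path has $U\le kq+2\le L-\delta+2$. The plus vertex thus has $X\le r-d(\delta-2)$. Since $d\ge2$ and $\delta\ge6$,
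$$T(1/m)\le e^{r-2(\delta-2)}\le16\,\delta\,e^{4-2\delta}/m\le1/m .$$

Let $u=e^r/2$. By \eqref{upper}, each vertex of a path other than its top has
$$X\le(k-1)q+C\le L-q/3,$$
and hence $U\ge X-e^{-q/3}$. Summing along the path and using \eqref{par}, we find at its top
$$X\ge kq-1+me^r/2\ge(L-\delta-1)-1+2\delta=L+\delta-2 .$$
There $L-U=\psi(L-X)\le e^{2-\delta}\le1/(2d)$. The plus vertex therefore has $X\ge r-\frac12$. As $e^r\to0$ and $L\to\infty$,
$$T(e^r/2)\ge\psi(r-\tfrac12)=(1+o(1))\,e^{r-1/2}\ge e^r/2 .$$
\Cox

\noindent{\bf Proof of Theorem \ref{many}}. We have $h_F=\max_{x\ge0}(d\phi(x)-x)$. Taking $x=\b$ for the lower bound, and using $\phi(x)\le\min\{x,\b\}$ for the upper bound, gives
$$(d-1)\b-\tfrac d2\ln2\le h_F\le(d-1)\b .$$
Hence the field \eqref{h0} lies in $(0,h_F)$ for large $\b$. At the times considered,
$$h^t=h_0+(d-1)\b+q/2>h_0+h_F .$$
These times therefore precede $t_2(h_0)$, and by Proposition \ref{bad}(a) the bad set is $\NN_t$ for every initial Gibbs measure.

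Let $k$ be an integer with $[L/(k+1),L/k]\subset[Q,Q+1]$. As time increases, $q$ runs down through this interval and $\rho/q=L/q-k$ increases from $0$ to $1$. Since $\delta+1<Q/3$, we first meet a time interval on which Lemma \ref{on} applies, and then one on which Lemma \ref{off} applies. The number of such $k$ is at least
$$\frac LQ-\frac L{Q+1}-2=(1+o(1))\frac{\b}{4\ln^2\b},$$
which exceeds $\b/(5\ln^2\b)$ for large $\b$.
\Cox

\section{Conclusion and final remarks}
In zero field the set of Gibbsian times is now known exactly for the three homogeneous states, endpoints included. It is $[0,t_*]$ for the intermediate state and $[0,t_*]\cup[t_2,\infty)$ for the plus and minus states. The two times are determined by the antiferromagnetic and the ferromagnetic critical field, respectively. In a non-zero field the last transitions are again explicit, but the set of non-Gibbsian times need not be an interval, and the number of its components is unbounded as the temperature goes to zero.

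Some questions are not settled here. For $h_0\ne0$ we have bounds on the first time of loss, but not its exact value. We do not know whether the window in Remark \ref{small} contains only one transition, or whether infinitely many transitions can occur at fixed $\b$ and $h_0$. Nor do we know whether one can take $t'=t''$ in Theorem \ref{as}.

\end{document}
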